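\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\upto}{{\nearrow}}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\uP}{\overline{\mathscr P}{}}
\newcommand{\lP}{\underline{\mathscr P}{}}
\newcommand{\dP}{\underrightarrow{\mathscr P}{}}
\newcommand{\lnu}{\underline{\boldsymbol\nu}{}}
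\newcommand{\dnu}{\underrightarrow{\boldsymbol\nu}{}}
\DeclareMathOperator{\aDim}{aDim}
\DeclareMathOperator{\pdim}{\overline{dim}_{\mathsf P}}
\DeclareMathOperator{\ddim}{\underrightarrow{\mathrm{dim}}_{\mathsf P}}
\DeclareMathOperator{\hdim}{dim_{\mathsf H}}
\DeclareMathOperator{\adim}{dim_{\mathsf A}}
\DeclareMathOperator{\sadim}{dim_{\sigma\mathsf A}}
\DeclareMathOperator{\ubdim}{\overline{dim}_{\mathsf B}}
\DeclareMathOperator{\lbdim}{\underline{dim}_{\mathsf B}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}

\title[The Hu--Taylor problem in metric spaces]
{The Hu--Taylor problem in metric spaces\\ and packing measures of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a separable metric space $X$ of finite packing dimension, we find all
pairs $(\pdim Z,\pdim X\times Z)$, both for $Z\subs\R^m$ and for arbitrary $Z$
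of finite packing dimension. As a consequence,
$$
  \inf\{\pdim X\times Z-\pdim Z:\pdim Z<\infty\}
  =\liminf_{X_n\upto X}\lbdim X_n .
$$
Zindulka proved this for spaces of finite Assouad dimension and asked whether
that hypothesis is needed. The infimum need not be attained, and we give the
optimal bound for it when $Z$ is confined to $\R^m$. We also disprove the
strengthening of the product inequalities for packing measures that he proposed.
\end{abstract}

\maketitle

\section{Introduction}

All metric spaces below are separable and nonempty, and products carry the
maximum metric. By results of Tricot~\cite{T} and Howroyd~\cite{H}, the
Hausdorff dimension $\hdim$ and the packing dimension $\pdim$ satisfy
\begin{equation}\label{eq:TH}
  \hdim X+\pdim Z\leq\pdim X\times Z\leq\pdim X+\pdim Z.
\end{equation}
Hu and Taylor~\cite{HT} asked whether, on the line, $\hdim X$ is the best
possible first term on the left. Let $\ZZ_m$, $m\in\N=\{1,2,\dots\}$, be the
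class of nonempty subsets of $\R^m$, and let $\ZZ_\infty$ be the class of all
spaces of finite packing dimension. The general form of their problem is to
determine
$$
  \aDim_m X=\inf\{\pdim X\times Z-\pdim Z:Z\in\ZZ_m\}.
$$

Bishop and Peres~\cite{BP} and Xiao~\cite{X} showed that the answer is not the
Hausdorff dimension. Zindulka~\cite{Z} then introduced the directed dimension
$$
  \ddim X=\inf\{\sup\nolimits_n\lbdim E_n:E_n\upto X\},
$$
where $\lbdim$ is the lower box dimension and $E_n\upto X$ means that the sets
$E_n$ increase to $X$. He proved that all spaces satisfy
\begin{equation}\label{eq:Z}
  \ddim X+\pdim Z\leq\pdim X\times Z .
\end{equation}
He also proved that equality holds for some compact $Z\subs\R^m$ if
$\sadim X\leq m$, where $\sadim$ is the countably stable Assouad dimension.
This settles the problem for $X\subs\R^m$. He asked~\cite[Question 6.7]{Z}
whether $\aDim_\infty X$ can exceed $\ddim X$ when one assumes only
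$\pdim X<\infty$.

We show that it cannot, and we compute $\aDim_mX$ for every $X$ and every $m$.
Let $c_j(E)$ be the largest number of points of $E$ with mutual distances
greater than $2^{-j}$. If a test space $Z$ is large at the scale $2^{-k}$, it is
at least as large at all finer scales. If $Z\subs\R^m$, it loses a factor of at
most about $2^m$ with each step to a coarser scale. The product therefore
detects all the numbers $c_j(X)$, with weights depending on $j-k$. Finite
Assouad dimension lets one discard the terms with $j\neq k$. Keeping them leads
to a number $\sigma^u_m(X)$, defined for $u\geq\pdim X$. For $u>\pdim X$ it is
given by
\begin{equation}\label{eq:formula}
  u-\sigma^u_m(X)=\inf_{E_n\upto X}\,\sup_n\,\liminf_{k\to\infty}
  \frac1k\log_2\sup_{j\geq0}c_j(E_n)\,2^{u(k-j)-m(k-j)^+},
\end{equation}
where the terms with $j<k$ are omitted if $m=\infty$.

\begin{thmA}
Let $X$ be a metric space with $D=\pdim X<\infty$, and let $d=\ddim X$.
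\begin{enum}
\item For all $m\in\N\cup\{\infty\}$ and $D\leq u<\infty$,
$$
  \{\pdim Z:Z\in\ZZ_m,\ \pdim X\times Z=u\}=[u-D,\sigma^u_m(X)].
$$
In particular $\aDim_mX=\inf_{u\geq D}(u-\sigma^u_m(X))$.
\item $\aDim_\infty X=\lim_{m\to\infty}\aDim_mX=\ddim X$.
\item If $0<d<D$ and $m\in\N$, then
\begin{equation}\label{eq:bound}
  \aDim_mX\leq
  \begin{dcases}
    D-m\,\frac{\sqrt D-\sqrt d}{\sqrt D+\sqrt d}&\text{if }m\leq D+\sqrt{Dd},\\
    \frac{md}{m-D+d}&\text{if }m\geq D+\sqrt{Dd}.
  \end{dcases}
\end{equation}
\item For any numbers $0<d<D$ there is a compact $X$ with these dimensions for
which \eqref{eq:bound} is an equality for every $m$. For this $X$, no
$Z\in\ZZ_\infty$ gives equality in \eqref{eq:Z}.
\end{enum}
\end{thmA}

Finiteness of $\pdim X$ cannot be dropped, see Section~\ref{sec:rem}. We prove
(iii) and (iv) with the Assouad dimension as a third parameter. This shows that
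Zindulka's condition $\sadim X\leq m$ is the exact threshold. For instance,
subsets of $\R^{n-1}$ do not suffice to test compact subsets of $\R^n$.

Inequality \eqref{eq:Z} was derived in~\cite{Z} from integral inequalities such as
\begin{equation}\label{eq:int}
  \uP^{s+t}(E)\geq\int^*\dnu^s(E_x)\,\mathrm d\uP^t(x),
\end{equation}
where $\uP$ is the packing measure, $\dnu$ is a directed version of the
Hewitt--Stromberg measure, and $E_x$ is the vertical section of $E$. The open
problem that Zindulka singled out as perhaps the most interesting is whether
the Hewitt--Stromberg measures in the integrands can be replaced by the larger
lower packing measures $\lP$ and $\dP$~\cite[Question 6.3]{Z}. They cannot. In
\eqref{eq:int} the replacement fails even for rectangles, which
answers~\cite[Question 6.4(i)]{Z}.

\begin{thmB}
\begin{enum}
\item There is a Borel set $E\subs[0,1]^2$ such that $\uP^{3/2}(E)=0$ and
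$\lP^{1/2}(E_x)=\infty$ for every $x\in[0,1]$.
\item There are a compact set $X\subs\R$ and a $G_\delta$ set $Y\subs\R$ such that
$\uP^{1/6}(X)>0$, $\lP^{1/6}(Y)=\infty$ and $\uP^{1/3}(X\times Y)=0$.
\end{enum}
\end{thmB}

Several ingredients come from earlier work. Test sets that branch only in sparse
bursts were used in~\cite{X,Z}, and obtaining an increasing cover of $X$ from the
sections of a cover of $X\times Z$ is an idea of~\cite{Z}. Our weight
$2^{-m(k-j)^+}$ is the kernel of the Falconer--Howroyd dimension
profiles~\cite{FH}. Prescribing the covering numbers of a homogeneous Cantor set
is a standard device, see~\cite{BR,WWW}. Wei, Wen and Wen~\cite{WWW} realized the
values permitted by \eqref{eq:TH} by constructing both factors, whereas here $X$
is given. Liu~\cite{L} recently obtained a duality theorem for the Hausdorff
dimension of products.

Section~\ref{sec:prof} introduces the profile $\sigma^u_m$.
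Section~\ref{sec:prod} determines the dimensions of products, and
Section~\ref{sec:HT} completes the proof of Theorem~A.
Theorem~B is proved in Section~\ref{sec:meas}.
Section~\ref{sec:rem} contains comments and what remains open.

\section{The profiles}\label{sec:prof}

\subsection*{Capacities and dimensions}
A set is \emph{$r$-separated} if its distinct points are more than $r$ apart.
For an integer $j\geq0$, let $c_j(E)$ be the supremum of the cardinalities of
finite $2^{-j}$-separated subsets of $E$. It is nondecreasing in $j$, monotone
and finitely subadditive in $E$, and $c_j(\overline E)=c_j(E)$. If $Z$ is covered
by $N$ sets of diameter at most $2^{-j}$, then
\begin{equation}\label{eq:prod}
  c_j(E\times Z)\leq N\,c_j(E).
\end{equation}
The space $\R^m$ carries the maximum norm.

The box dimensions $\lbdim E$ and $\ubdim E$ are the lower and upper limits of
$\frac1j\log_2c_j(E)$. Note that $\ubdim E<v$ implies
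$\sum_jc_j(E)2^{-vj}<\infty$. The packing dimension $\pdim X$ is the infimum of
$\sup_n\ubdim E_n$ over countable covers of $X$, or equivalently over sequences
$E_n\upto X$.

The Assouad dimension $\adim F$ is the infimum of those $a$ for which there is
$M$ such that, for $0<r\leq R$, every $r$-separated subset of a ball of radius
$R$ in $F$ has at most $M(R/r)^a$ points. The infimum of $\sup_n\adim F_n$ over
countable covers of $X$ is $\sadim X$. If $\adim F<a$, then covering $E$ by balls
centered at a maximal $2^{-k}$-separated set gives
\begin{equation}\label{eq:assouad}
  c_j(E)\leq M2^{a(j-k)}c_k(E)\qquad(E\subs F,\ j\geq k).
\end{equation}

By a \emph{scale} we mean an infinite set $\Delta\subs\N$. The next lemma is a
form of~\cite[Proposition 4.3(v)]{Z}.

\begin{lem}\label{lem:scale}
If $\ddim X<a$, there are a scale $\Delta$ and a countable cover of $X$ by sets
$E$ each of which satisfies $c_l(E)\leq2^{al}$ for all large $l\in\Delta$.
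\end{lem}
\begin{proof}
Take $E_n\upto X$ with $\lbdim E_n<a$, and $l_1<l_2<\dots$ with
$c_{l_n}(E_n)\leq2^{al_n}$. Put $\Delta=\{l_n:n\in\N\}$.
\end{proof}

\subsection*{Tiled spaces}
Call a compact space $X$ \emph{tiled} if every nonempty open subset contains a
set of which finitely many isometric copies cover $X$.

\begin{lem}\label{lem:tiled}
Every countable cover of a tiled space $X$ has a member $E$ such that
$c_j(X)\leq Mc_j(E)$ for some $M$ and all $j$. In particular
$\pdim X=\ubdim X$ and $\ddim X=\lbdim X$.
\end{lem}
\begin{proof}
By Baire's theorem the closure of some member has nonempty interior. Now use the
subadditivity of $c_j$ and its invariance under closure.
\end{proof}

We use two kinds of tiled spaces. The first is
$\prod_{j\in\N}\{1,\dots,q_j\}$, where two sequences whose longest common prefix
has length $n$ are at distance $2^{-n}$. Here $c_j=q_1\cdots q_j$. For the
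second, let $I\subs\N$ and put
$$
  I(j)=\abs{I\cap[1,j]},\qquad
  K_I=\Bigl\{\sum\nolimits_{j\in I}x_j2^{-j}:x_j\in\{0,1\}\Bigr\}.
$$
The set $K_I^m\subs[0,1]^m$ is tiled. It is covered by $2^{mI(j)}$ cubes of side
$2^{-j}$, and $c_{j+1}(K^m_I)\geq2^{mI(j)}$. Hence
$\log_2c_j(K_I^m)=mI(j)+O(1)$.

\subsection*{Weighted capacities}
For $v\geq0$ and $m,k\in\N$ let
$$
  W^v_m(E,k)=\sup_{j\geq0}c_j(E)\,2^{-vj-m(k-j)^+},\qquad
  W^v_\infty(E,k)=\sup_{j\geq k}c_j(E)\,2^{-vj}.
$$
These quantities are monotone and finitely subadditive in $E$, and nonincreasing
in $v$ and $m$.

\begin{defn}
Let $\pdim X\leq u<\infty$ and $m\in\N\cup\{\infty\}$. A number $s\geq0$ is
\emph{$(u,m)$-feasible} for $X$ if there is a scale $\Delta$ such that, for every
$v>u$, the space $X$ is a countable union of sets $E$ with
\begin{equation}\label{eq:feas}
  \limsup_{k\in\Delta,\ k\to\infty}2^{sk}\,W^v_m(E,k)<\infty .
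\end{equation}
The supremum of the $(u,m)$-feasible numbers is denoted by $\sigma^u_m(X)$.
\end{defn}

If $\ubdim E<v$, then $W^v_m(E,k)$ is bounded in $k$. So $0$ is feasible, and the
feasible numbers form an interval. Condition \eqref{eq:feas} passes to subsets
and to finite unions.

\begin{lem}\label{lem:basic}
\begin{enum}
\item $\sigma^u_m(X)\leq m$.
\item $\sigma^u_m(X)\leq\sigma^u_\infty(X)\leq u-\ddim X$.
\item If $m\geq u$, then $\sigma^u_m(X)=\sigma^u_\infty(X)$.
\end{enum}
\end{lem}
\begin{proof}
(i) If $m<\infty$ and $E\neq\emptyset$, the term $j=0$ gives
$W^v_m(E,k)\geq2^{-mk}$.

(ii) We have $W^v_m(E,k)\geq W^v_\infty(E,k)\geq c_k(E)2^{-vk}$. So any finite
union of sets satisfying \eqref{eq:feas} has lower box dimension at most $v-s$.

(iii) Let $u<w\leq v$. For $j<k$ we have
$c_j(E)2^{-wj-m(k-j)}\leq c_k(E)2^{-uk}$. Hence
$$
  W^v_m(E,k)\leq W^w_m(E,k)\leq2^{(w-u)k}W^w_\infty(E,k).
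$$
As $w$ may be arbitrarily close to $u$, if $s$ is $(u,\infty)$-feasible then every
$s'\in[0,s)$ is $(u,m)$-feasible.
\end{proof}

\begin{prop}
Formula \eqref{eq:formula} holds for all $u>\pdim X$.
\end{prop}
\begin{proof}
The right side of \eqref{eq:formula} equals $u-\sigma'$, where
$$
  \sigma'=\sup_{E_n\upto X}\,\inf_n\,\limsup_{k\to\infty}
  \bigl(-\tfrac1k\log_2W^u_m(E_n,k)\bigr).
$$
If $0\leq s<\sigma'$, there are $E_n\upto X$ and $k_1<k_2<\dots$ with
$W^u_m(E_n,k_n)\leq2^{-sk_n}$, so $s$ is feasible. Thus
$\sigma'\leq\sigma^u_m(X)$.

Conversely, let $s$ be feasible and $\pdim X<w<u<v$. Intersecting two covers and
taking finite unions, we find $E_n\upto X$ such that each $E_n$ satisfies
\eqref{eq:feas} and $\ubdim E_n<w$. With $\lambda=(u-w)/(v-w)$ we have
$W^u_m\leq(W^v_m)^\lambda(W^w_m)^{1-\lambda}$, and $W^w_m(E_n,k)$ is bounded in
$k$. Hence $\sigma'\geq\lambda s$. Let $v\downarrow u$.
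\end{proof}

\section{Packing dimensions of products}\label{sec:prod}

We first bound the dimension of a test space by the profile, and then construct
test spaces that reach the bound.

\begin{lem}\label{lem:thin}
A finite $2^{-k}$-separated set $S\subs\R^m$ contains, for each $j\geq0$, a
$2^{-j}$-separated set $S'$ with $\abs S\leq2^m2^{m(k-j)^+}\abs{S'}$.
\end{lem}
\begin{proof}
For $j\geq k$ take $S'=S$. For $j<k$ take a maximal $2^{-j}$-separated subset
$S'$. The cubes of side $2^{1-j}$ centered at its points cover $S$. Each is a
union of $2^{m(k-j+1)}$ cubes of side $2^{-k}$, and each of these contains at
most one point of $S$.
\end{proof}

\begin{prop}\label{prop:upper}
If $Z\in\ZZ_m$ and $\pdim X\times Z\leq u<\infty$, then
$\pdim Z\leq\sigma^u_m(X)$.
\end{prop}
\begin{proof}
Let $0\leq s<\pdim Z$. We show that $s$ is feasible. For $i\in\N$ put
$v_i=u+1/i$ and choose an increasing sequence $F^i_1\subs F^i_2\subs\dots$ with
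union $X\times Z$ such that $\ubdim F^i_n<v_i$ for all $n$. Then
$$
  M_n=\sum_{i\leq n}\sum_{j\geq0}c_j(F^i_n)2^{-v_ij}<\infty .
$$
For $z\in Z$ let $E^i_n(z)=\{x:(x,z)\in F^i_n\}$, and let
$$
  Z_n=\bigl\{z\in Z:\forall k\geq n\ \exists i\leq n\quad
  W^{v_i}_m(E^i_n(z),k)>2^{-sk}\bigr\}.
$$
We claim that $\ubdim Z_n\leq s$.

Suppose first that $m<\infty$. Let $k\geq n$ and let $S\subs Z_n$ be finite and
$2^{-k}$-separated. Partition $S$ into sets $S_{ij}$, $i\leq n$, $j\geq0$, so that
$$
  c_j(E^i_n(z))>2^{v_ij+m(k-j)^+-sk}\qquad(z\in S_{ij}).
$$
Let $S'\subs S_{ij}$ be the $2^{-j}$-separated set given by Lemma~\ref{lem:thin}.
Separated subsets of the sections over the points of $S'$ combine to a separated
subset of $F^i_n$. Therefore
$$
  c_j(F^i_n)\geq\sum_{z\in S'}c_j(E^i_n(z))\geq2^{-m}\abs{S_{ij}}\,2^{v_ij-sk}.
$$
Solving for $\abs{S_{ij}}$ and summing over $i$ and $j$ gives
$\abs S\leq2^mM_n2^{sk}$. If $m=\infty$, only indices $j\geq k$ occur. Then we can
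take $S'=S_{ij}$, and the same computation gives $\abs S\leq M_n2^{sk}$. The claim
follows.

Since $\pdim Z>s$, some $z\in Z$ lies in no $Z_n$. So for each $n$ there is
$k_n\geq n$ such that $W^{v_i}_m(E^i_n(z),k_n)\leq2^{-sk_n}$ for all $i\leq n$.
Let $\Delta=\{k_n:n\in\N\}$. Given $v>u$, fix $i$ with $v_i\leq v$. The sets
$E^i_l(z)$, $l\in\N$, cover $X$. Each satisfies \eqref{eq:feas}, because
$E^i_l(z)\subs E^i_n(z)$ for $n\geq l$.
\end{proof}

\begin{lem}\label{lem:test}
Let $0<s<m\in\N$ and let $\Delta$ be a scale. There is a compact set
$Z\subs[0,1]^m$ with $\pdim Z=s$ such that $\ubdim E\times Z\leq v$ whenever $E$
and $v$ satisfy \eqref{eq:feas}.
\end{lem}
\begin{proof}
Put $k_0=b_0=0$. Choose $k_1<k_2<\dots$ in $\Delta$ growing so fast that the
numbers
$$
  b_n=\lfloor sk_n/m\rfloor,\qquad a_n=k_n-b_n+b_{n-1}
$$
satisfy $b_n>b_{n-1}$ and $a_n>k_{n-1}$. This is possible because $0<s<m$. Let
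$I=\bigcup_n\{a_n+1,\dots,k_n\}$ and $Z=K_I^m$. For $a_n\leq j\leq a_{n+1}$ we have
$I(j)=b_n-(k_n-j)^+$, so
\begin{equation}\label{eq:tent}
  mI(j)\leq sk_n-m(k_n-j)^+\leq sj .
\end{equation}
As $I(k_n)=b_n$, Lemma~\ref{lem:tiled} gives $\pdim Z=\ubdim Z=s$. For the same
$j$, \eqref{eq:prod} and \eqref{eq:tent} give
$$
  c_j(E\times Z)2^{-vj}\leq c_j(E)\,2^{-vj+sk_n-m(k_n-j)^+}
  \leq2^{sk_n}W^v_m(E,k_n).
$$
By \eqref{eq:feas} the right side stays bounded as $n\to\infty$.
\end{proof}

\begin{thm}\label{thm:range}
Let $D=\pdim X\leq u<\infty$ and $m\in\N\cup\{\infty\}$. There is $Z\in\ZZ_m$ with
$\pdim Z=s$ and $\pdim X\times Z=u$ if and only if
$$
  u-D\leq s\leq\sigma^u_m(X).
$$
In that case $Z$ can be chosen compact, and if $m=\infty$ it can be chosen in
$\R^n$ for any $n\in\N$ with $n\geq u$.
\end{thm}
\begin{proof}
Necessity follows from \eqref{eq:TH} and Proposition~\ref{prop:upper}. For
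sufficiency we may assume $m<\infty$, by Lemma~\ref{lem:basic}(iii). If $s=0$,
then $u=D$ and a point will do.

Otherwise choose $0<s_i<s$ with $s_i\to s$. Each $s_i$ is feasible and smaller
than $m$. Lemma~\ref{lem:test} gives compact sets $Z_i\subs[0,1]^m$ with
$\pdim Z_i=s_i$ and $\pdim X\times Z_i\leq v$ for every $v>u$. The set
$Z'=\{0\}\cup\bigcup_i2^{-i}Z_i$ is compact. Since packing dimension is countably
stable and bi-Lipschitz invariant, $\pdim Z'=s$ and $\pdim X\times Z'\leq u$.

As $0\leq u-D\leq m$, there is $I$ with $I(j)=\lfloor(u-D)j/m\rfloor$. The set
$Z''=K_I^m$ has $\ddim Z''=\pdim Z''=u-D$ by Lemma~\ref{lem:tiled}. Hence
$\pdim X\times Z''=u$ by \eqref{eq:TH} and \eqref{eq:Z}. Take $Z=Z'\cup Z''$.
\end{proof}

\section{The Hu--Taylor problem in metric spaces}\label{sec:HT}

Together with Theorem~\ref{thm:range}, the following corollary gives
Theorem~A(i).

\begin{coro}\label{coro:adim}
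Let $D=\pdim X<\infty$. For every $m\in\N\cup\{\infty\}$,
$$
  \aDim_mX=\inf_{u\geq D}\bigl(u-\sigma^u_m(X)\bigr).
$$
Moreover $\aDim_\infty X=\lim_{m\to\infty}\aDim_mX\geq\ddim X$.
\end{coro}
\begin{proof}
The formula is read off from Theorem~\ref{thm:range}. Those $u$ for which
$\sigma^u_m(X)<u-D$ do not affect the infimum, since $u=D$ contributes a value at
most $D$. The last assertion follows from Lemma~\ref{lem:basic}(ii) and (iii).
\end{proof}

We turn to the optimal bound. Fix $0<d<D<A\leq\infty$ and put
$$
  \theta=\frac dD,\qquad
  \rho=\frac{A-d}{A-D},\qquad
  \psi(t)=\frac{(t-\theta)(\rho-t)}{t(\rho-\theta)},
$$
with $\rho=1$ if $A=\infty$. For $x\geq0$ let
$$
  \phi(x)=\begin{cases}
    d+A(x-1)^+&\text{if }\theta<x<\rho,\\
    Dx&\text{otherwise},
  \end{cases}
$$
where $\infty\cdot0=0$. The function $\phi$ is nondecreasing. It is convex on
$[\theta,\rho]$, and $\phi(x)<Dx$ on $(\theta,\rho)$. For $m\in\N$ define
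$$
  B_m(d,D,A)=\inf_{\theta<t<\rho}
  \max\Bigl\{\frac{\phi(t)}t,\ D-m\psi(t)\Bigr\}.
$$

\begin{lem}\label{lem:B}
\begin{enum}
\item $B_m(d,D,\infty)$ equals the right side of \eqref{eq:bound}.
\item $B_m(d,D,A)=d$ if $m\geq A$, and $B_m(d,D,A)>d$ if $m<A$.
\end{enum}
\end{lem}
\begin{proof}
(i) Here $\phi(t)/t=d/t$. It is at least $D-m\psi(t)$ exactly when
$t\leq t^*=1-(D-d)/m$. The function $d/t$ decreases, while $\psi$ increases up to
$\sqrt\theta$ and then decreases. So the infimum equals $D-m\psi(t)$ at
$t=\max\{\sqrt\theta,t^*\}$. Finally, $t^*\leq\sqrt\theta$ if and only if
$m\leq D+\sqrt{Dd}$, and
$$
  \psi(\sqrt\theta)=\frac{1-\sqrt\theta}{1+\sqrt\theta},\qquad
  \frac d{t^*}=\frac{md}{m-D+d}.
$$

(ii) For $A=\infty$ use (i). For $A<\infty$ both functions under the maximum are
continuous on $[\theta,\rho]$, and $\phi(t)/t\geq d$ with equality only at $t=1$.
Since $\psi(1)=(D-d)/A$, we have $D-m\psi(1)\leq d$ exactly when $m\geq A$.
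\end{proof}

\begin{thm}\label{thm:bound}
If $\ddim X\leq d$, $\pdim X\leq D$ and $\sadim X\leq A$, then
$\aDim_mX\leq B_m(d,D,A)$ for every $m\in\N$.
\end{thm}
\begin{proof}
Fix $t\in(\theta,\rho)$ and let $a=\max\{\phi(t)/t,D-m\psi(t)\}<D$. Put
$$
  s=\frac{(D-a)\rho}{\rho-t},\qquad u=s+a=D+\frac{st}\rho,
$$
and consider $G(x)=\phi(x)-ux-m(t-x)^++st$. We have $G(\rho)=0$,
$G(t)=\phi(t)-at\leq0$ and
$$
  G(\theta)=\frac{t(\rho-\theta)}{\rho-t}\bigl(D-a-m\psi(t)\bigr)\leq0 .
$$
Also $G(0)=(s-m)t\leq0$, because
$s\leq m\frac{(t-\theta)\rho}{t(\rho-\theta)}\leq m$. The function $G$ is linear on
$[0,\theta]$, convex on $[\theta,t]$ and on $[t,\rho]$, and decreasing on
$[\rho,\infty)$. Hence $G\leq0$ everywhere.

Let $\eps>0$. Apply Lemma~\ref{lem:scale} and intersect its cover with covers
witnessing the other two hypotheses. We get a scale $\Delta$ and a countable cover
of $X$ by sets $E$ such that, for a constant $M=M(E)\geq1$, all large $l\in\Delta$
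and all $j$,
$$
  c_l(E)\leq2^{(d+\eps)l},\qquad c_j(E)\leq M2^{(D+\eps)j}.
$$
If $A<\infty$, then \eqref{eq:assouad} also gives
$c_j(E)\leq M2^{(A+\eps)(j-l)}c_l(E)$ for $j\geq l$. Use the second estimate when
$j/l\notin(\theta,\rho)$, and the other two when $j/l\in(\theta,\rho)$. This yields
$$
  c_j(E)\leq M\,2^{l\phi(j/l)+\eps j/\theta}\qquad(j\geq0).
$$
So for $k=\lceil tl\rceil$ and $u'=u+\eps/\theta$,
$$
  2^{sk}W^{u'}_m(E,k)\leq M2^s\sup_j2^{lG(j/l)}\leq M2^s .
$$
Thus $s$ is $(u',m)$-feasible, with the scale $\{\lceil tl\rceil:l\in\Delta\}$.
Corollary~\ref{coro:adim} gives $\aDim_mX\leq u'-s=a+\eps/\theta$.
\end{proof}

\begin{thm}\label{thm:sharp}
There is a compact space $X$ with $\ddim X=d$, $\pdim X=D$ and $\adim X\leq A$
such that $\aDim_mX=B_m(d,D,A)$ for every $m\in\N$. If $A=n\in\N$, one can take
$X\subs\R^n$.
\end{thm}
\begin{proof}
Let $\lambda=\rho/\theta$. Define $f$ on $(0,\infty)$ by $f=\phi$ on
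$[\theta,\rho]$ and $f(\lambda x)=\lambda f(x)$. Then $f$ is nondecreasing,
$A$-Lipschitz if $A<\infty$, and $f(j)/j$ has lower limit $d$ and upper limit $D$.
Let $X=\prod_j\{1,\dots,q_j\}$, where $q_1\cdots q_j=2^{\lfloor f(j)\rfloor}$. If
$A=n\in\N$, take instead $X=K_I^n$ with $I(j)=\lfloor f(j)/n\rfloor$. In both
cases $X$ is tiled, $\log_2c_j(X)=f(j)+O(1)$ and $\adim X\leq A$. By
Lemma~\ref{lem:tiled}, $\ddim X=d$ and $\pdim X=D$.

By Theorem~\ref{thm:bound} and Corollary~\ref{coro:adim}, it suffices to prove
$u-s\geq B_m(d,D,A)$ whenever $s$ is $(u,m)$-feasible. Let $\Delta$ be a scale
witnessing feasibility. By Lemma~\ref{lem:tiled}, \eqref{eq:feas} holds with $E=X$
for every $v>u$. That is, for large $k\in\Delta$ and all $j\geq1$,
\begin{equation}\label{eq:fj}
  f(j)\leq vj+m(k-j)^+-sk+O(1),
\end{equation}
with the error term depending only on $v$. Choose $i=i(k)$ with
$\theta\lambda^i\leq k\leq\rho\lambda^i$, and pass to a subsequence along which
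$k/\lambda^i\to t\in[\theta,\rho]$. Apply \eqref{eq:fj} with
$j=\lceil\theta\lambda^i\rceil$ and $j=\lceil\rho\lambda^i\rceil$, divide by
$\lambda^i$, pass to the limit, and let $v\downarrow u$. We obtain
$$
  st\leq(u-D)\theta+m(t-\theta),\qquad st\leq(u-D)\rho .
$$
Multiply the first inequality by $\rho-t$, the second by $t-\theta$, and add. This
gives $u-s\geq D-m\psi(t)$. If $t\in\{\theta,\rho\}$, then
$u-s\geq D\geq B_m(d,D,A)$. Otherwise $\phi$ is continuous at $t$, and
\eqref{eq:fj} with $j=k$ gives $u-s\geq\phi(t)/t$ as well.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)--(iv)]
For (ii), take any $d'>\ddim X$ and any finite $D'>\max\{d',\pdim X\}$. By
Theorem~\ref{thm:bound} and Lemma~\ref{lem:B}(i),
$$
  \lim_{m\to\infty}\aDim_mX\leq\lim_{m\to\infty}\frac{md'}{m-D'+d'}=d'.
$$
Corollary~\ref{coro:adim} gives the rest. Part (iii) is Theorem~\ref{thm:bound}
with $A=\infty$, and the first assertion of (iv) is Theorem~\ref{thm:sharp} with
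$A=\infty$. If some $Z\in\ZZ_\infty$ gave equality in \eqref{eq:Z} for this $X$,
then by Theorem~\ref{thm:range} so would a subset of some $\R^m$. This contradicts
$\aDim_mX=B_m(d,D,\infty)>d$.
\end{proof}

Theorem~\ref{thm:sharp} and Lemma~\ref{lem:B}(ii) with $A=n$ also give the
following.

\begin{coro}
If $0<d<D<n\in\N$, there is a compact set $X\subs\R^n$ with $\ddim X=d$ and
$\pdim X=D$ such that $\aDim_mX>\ddim X$ for every $m<n$.
\end{coro}

\section{Lower packing measures on products}\label{sec:meas}

\subsection*{The measures}
We recall the definitions of~\cite[Section 2]{Z} for power gauges. A
\emph{packing} of $E$ is a family of pairs $(x_i,r_i)\in E\times(0,\infty)$ such
that the distance from $x_i$ to every other center exceeds $r_i$. Let
$R\subs(0,\infty)$ have $0$ in its closure. Let $\mathscr P^s_{R,0}(E)$ be the
limit, as $\delta\to0$, of the supremum of $\sum r_i^s$ over packings of $E$ with
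radii in $R\cap(0,\delta]$. Put $\uP^s_0=\mathscr P^s_{(0,\infty),0}$ and
$\lP^s_0=\inf_R\mathscr P^s_{R,0}$. Then
$$
  \uP^s(E)=\inf\sum_n\uP^s_0(E_n),\qquad
  \lP^s(E)=\inf\sum_n\lP^s_0(E_n),
$$
the infima being over countable covers of $E$, and
$\dP^s(E)=\inf_{E_n\upto E}\sup_n\lP^s_0(E_n)$. The set functions $\lnu^s$ and
$\dnu^s$ are defined like $\lP^s$ and $\dP^s$, starting from
$\liminf_{r\to0}C_r(E)r^s$, where $C_r(E)$ is the largest size of an $r$-separated
subset of $E$.

We use these facts from~\cite[Section 2]{Z}. The set function $\uP^s$ is a Borel
regular measure. We have $\lP^s\leq\dP^s\leq\uP^s$ and $\lnu^s\leq\dnu^s$. The
pre-measures $\uP^s_0$ and $\lP^s_0$ are invariant under closure. A $c$-Lipschitz
map multiplies any of these quantities by at most $c^s$. Baire's theorem and
invariance under closure give at once:

\begin{lem}\label{lem:baire}
Let $Y$ be a nonempty $G_\delta$ subset of a compact metric space. If
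$\lP^s_0(U)=\infty$ for every nonempty relatively open $U\subs Y$, then
$\lP^s(Y)=\infty$.
\end{lem}

\subsection*{Tree spaces}
A \emph{tree space} is a set with a sequence of successively finer finite
partitions that starts from the trivial partition and separates points. The
members of the $j$-th partition are the \emph{cells of level $j$}, and we write
$\abs Q$ for the level of a cell $Q$. Two points are at distance $2^{-j}$ if $j$ is
the last level at which they share a cell. A product of two tree spaces is a tree
space.

A closed ball of radius $r\in[2^{-j},2^{1-j})$ is a cell of level $j$; we call $j$
the \emph{level of $r$}. Packings thus correspond to disjoint families of cells.
In particular $\uP^u_0(E)\leq2^u\norm E_u$, where
$$
  \norm E_u=\sup\Bigl\{\sum\nolimits_{Q\in\mathcal A}2^{-u\abs Q}:
  \mathcal A\text{ is a disjoint family of cells meeting }E\Bigr\}.
$$
The basic example is $\Omega=\{0,1\}^\N$, whose cells are the cylinders $[\xi]$
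given by finite words $\xi$. We write $x|j$ for the prefix of $x$ of length $j$.

\subsection*{Sections}
The following theorem contains Theorem~B(i). Since $\lP^1([0,1])>0$ and
$\lP\leq\dP\leq\uP$, it refutes all three inequalities proposed
in~\cite[Question 6.3]{Z}, namely
$$
  \uP^{s+t}(E)\geq\int^*\dP^s(E_x)\,\mathrm d\uP^t,\qquad
  \lP^{s+t}(E)\geq\int^*\lP^s(E_x)\,\mathrm d\lP^t
$$
and $\dP^{s+t}(E)\geq\int^*\dP^s(E_x)\,\mathrm d\lP^t$. The closure of the set
refutes them for compact sets.

\begin{thm}\label{thm:sections}
There is a Borel set $E\subs[0,1]^2$ such that $\uP^{3/2}(E)=0$,
$\uP^{3/2}(\overline E)<\infty$ and $\lP^{1/2}(E_x)=\infty$ for all $x\in[0,1]$.
\end{thm}
\begin{proof}
We first work in $\Omega^2$, whose cells are pairs of words of equal length. Let
$L_n=3^n$ and $I=2\N\cup\{L_n:n\in\N\}$. Then
$I(j)=\lfloor j/2\rfloor+\abs{\{n:L_n\leq j\}}$. Consider the closed subgroup
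$$
  G=\{(x,y)\in\Omega^2:y_j=0\text{ for }j\notin I,\
  y_{2n}=x_{L_n}\text{ for all }n\}.
$$
A cell $(\xi,\eta)$ of level $j$ meets $G$ if and only if $\eta$ vanishes off $I$
and $\eta_{2n}=\xi_{L_n}$ whenever $L_n\leq j$. There are
$2^{j+\lfloor j/2\rfloor}$ such cells, so the Haar probability measure of $G$ gives
each of them mass at least $2^{-3j/2}$. Hence $\norm G_{3/2}\leq1$.

For $n\geq3$ let $\QQ_n$ consist of the cells $(\xi,\eta)$ of level $L_n$ such that
$$
  \eta\text{ vanishes off }I\cap[1,L_{n-1}],\qquad
  \eta_{2i}=\xi_{L_i}\ \ (i<n),\qquad\eta_{2n}\neq\xi_{L_n}.
$$
Note that $2n\leq L_{n-1}$. Let $\QQ=\bigcup_{n\geq3}\QQ_n$. A member of $\QQ$
misses $G$, while each of its proper prefixes meets $G$. So the members of $\QQ$
are disjoint. Since $\abs{\QQ_n}=2^{L_n+I(L_{n-1})-n}\leq2^{L_n+L_{n-1}/2}$,
$$
  \kappa=\sum_{Q\in\QQ}2^{-3\abs Q/2}\leq\sum_{n\geq3}2^{-3^{n-1}}<\tfrac12 .
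$$
Let $F$ be the set of all infinite concatenations $Q_1Q_2\cdots$ of members of
$\QQ$. By disjointness $F=\bigcap_p\bigcup_{Q_1,\dots,Q_p}Q_1\cdots Q_p$, so $F$ is
$G_\delta$.

\emph{The measure of $F$.} Every cell meeting $F$ can be written as
$Q_1\cdots Q_pQ'$ with $p\geq0$, $Q_i\in\QQ$ and $Q'$ meeting $G$. Group the members
of a disjoint family according to $Q_1\cdots Q_p$. This gives
$\norm F_{3/2}\leq\sum_p\kappa^p\norm G_{3/2}\leq2$, and so
$\uP^{3/2}_0(\overline F)<\infty$. For each $p$, the set $F$ is the union of its
similar copies $Q_1\cdots Q_pF$. Hence
$\uP^{3/2}(F)\leq\kappa^p\,\uP_0^{3/2}(F)\to0$.

\emph{The sections of $F$.} For $x\in\Omega$ let
$D_n(x)=\{\eta:(x|L_n,\eta)\in\QQ_n\}$. These sets are nonempty for every $x$.
Consequently all sections of $F$ are nonempty, and every word of $D_n(x)$ is a
prefix of a point of $F_x$. If $n\geq4$ and $L_{n-2}\leq j<L_{n-1}$, then $j\geq2n$
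and the words of $D_n(x)$ have
$$
  2^{I(j)-n}=2^{\lfloor j/2\rfloor-2}
$$
distinct prefixes of length $j$. The corresponding cylinders, taken as balls of a
radius $r$ of level $j$, contribute at least $1/8$ to $\sum r_i^{1/2}$. Cylinders
belonging to $n$ and to $n'>n$ are disjoint, since they differ in the digit $2n$.
Any $R$ with $0\in\overline R$ contains radii whose levels lie in infinitely many
of the intervals $[L_{n-2},L_{n-1})$. Using one radius for each such $n$, we see
that $\mathscr P^{1/2}_{R,0}(F_x)=\infty$. Thus $\lP^{1/2}_0(F_x)=\infty$ for all
$x$. Every nonempty relatively open subset of $F_x$ contains a similar copy of some
section $F_{x'}$. By Lemma~\ref{lem:baire}, $\lP^{1/2}(F_x)=\infty$.

\emph{Transfer to the square.} The map $\pi(x)=\sum x_j2^{-j}$ from $\Omega$ onto
$[0,1]$ is $1$-Lipschitz. No point of $F_x$ has four consecutive digits $1$, because
$1\notin I$ and $I$ contains no four consecutive integers. So if $y,y'\in F_x$ first
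differ in the digit $j$, then $\abs{\pi(y)-\pi(y')}\geq2^{-j-4}$. Thus $\pi$ is
bi-Lipschitz on $F_x$, and $(\pi\times\pi)(F)$ has the three required measure
properties. Let $E$ be a $\uP^{3/2}$-null Borel superset of it inside its closure.
\end{proof}

\subsection*{Rectangles}
In the last proof, the digits of $x$ decide which part of the section survives. In
a rectangle all sections are equal. We let the digits of $x$ decide instead at which
scales $X$ is large near $x$, and each of these scales selects a part of $Y$. The
next theorem contains Theorem~B(ii).

\begin{thm}\label{thm:rect}
There are compact sets $X,Y\subs\R$ and a $G_\delta$ set $Y'\subs Y$ such that
$$
  \uP^{1/6}(X)>0,\quad\lP^{1/6}(Y')=\infty,\quad
  \uP^{1/3}(X\times Y)<\infty,\quad\uP^{1/3}(X\times Y')=0 .
$$
\end{thm}
\begin{proof}
We construct compact tree spaces, in which every cell has at most four subcells of
the next level, with the exponents $1/2$ and $1$ in place of $1/6$ and $1/3$. This
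suffices. Indeed, number the subcells by $0,1,2,3$ and send the point with address
$(a_j)$ to $\sum2a_j8^{-j}$. This map is bi-Lipschitz for the cube of the tree
metric, and cubing the metric divides all exponents by $3$.

\emph{The spaces.} List the finite binary words in order of length as
$\tau_1=\emptyset,\tau_2,\dots$, and let $n_k=\abs{\tau_k}\leq\log_2k$. Put
$$
  p_1=10,\qquad p_{k+1}=p_k+40k,\qquad l_k=p_k+20k,\qquad J_k=[p_k,p_{k+1}).
$$
Let $\xi$ be uniformly distributed in $\Omega$. Let $\chi$ be an independent random
word that equals any given word $\zeta$ with probability $\frac124^{-\abs\zeta}$.
For a word $\zeta$ of length $k\geq1$ put
$$
  w(\zeta)=\mathbb P\bigl(\chi\xi\in[\zeta]\bigm|\xi\in[\tau_k]\bigr),
$$
where $\chi\xi$ is the concatenation. Considering the event $\chi=\zeta$, we get
$w(\zeta)\geq2^{-3k}$. So $e_k(z)=-\log_2w(z|k)$ lies in $[0,3k]$ for $z\in\Omega$.

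Let $b$ be the function with $b(0)=0$ and $b(p_k)=3k$ that is linear between these
points. For $z\in\Omega$ and $j\in J_k$ define
\begin{align*}
  \alpha_z(j)&=\begin{cases}
    \min\{b(j),\ n_k+\tfrac12\abs{j-l_k}\}&\text{if }z\in[\tau_k],\\
    b(j)&\text{otherwise},\end{cases}\\
  \beta_z(j)&=\min\bigl\{e_k(z),\ \tfrac12(j-p_k),\ \tfrac12(p_{k+1}-j)\bigr\}.
\end{align*}
On $[0,p_1)$ put $\alpha_z=b$ and $\beta_z=0$. For $j\in J_k$ we have
$3k\leq b(j)\leq6k$, and therefore
\begin{equation}\label{eq:core}
  \begin{aligned}
  \alpha_z(j)&\geq n_k,&\quad
  \alpha_z(j)&=b(j)&&\text{if }\abs{j-l_k}\geq12k,\\
  \beta_z(j)&\leq e_k(z),&
  \beta_z(j)&=e_k(z)&&\text{if }\abs{j-l_k}\leq12k .
  \end{aligned}
\end{equation}
Both $\alpha_z$ and $\beta_z$ are $\frac12$-Lipschitz and vanish at $0$. For such a
function $\gamma$, the integers $h_\gamma(j)=\lfloor j/2-\gamma(j)\rfloor$ increase
by $0$ or $1$ at each step. Let
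$$
  K(\gamma)=\{y\in\Omega:y_j=0\text{ whenever }h_\gamma(j)=h_\gamma(j-1)\}.
$$
This set meets $2^{h_\gamma(j)}$ cylinders of length $j$. Let $\mu_\gamma$ be the
probability measure on it that gives them equal mass. Define
$$
  X=\{(z,x)\in\Omega^2:x\in K(\alpha_z)\},\qquad
  Y=\{(z,y)\in\Omega^2:y\in K(\beta_z)\}.
$$
A cell of level $j\in J_k$ is obtained in $X$ by fixing $z|n_k$ and $x|j$, and in
$Y$ by fixing $z|k$ and $y|j$. We say that it lies \emph{over} the fixed prefix of
$z$. For $j<p_1$ only $x|j$ or $y|j$ is fixed. On $[0,p_{k+1}]$ the function
$\alpha_z$ depends only on $z|n_k$, and $\beta_z$ only on $z|k$. So $X$ and $Y$ are
compact tree spaces of the required kind.

\emph{The measure of $X$.} Let $\mu=\int\delta_z\times\mu_{\alpha_z}\,\mathrm dz$,
with $z$ uniform in $\Omega$. Since $l_k$ is even and $\alpha_z(l_k)=n_k$ for
$z\in[\tau_k]$, a cell of level $l_k$ over $\tau_k$ has $\mu$-measure $2^{-l_k/2}$.
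Every point of $X$ lies in such cells for infinitely many $k$. Given $F\subs X$ and
$k_0$, the maximal such cells with $k\geq k_0$ that meet $F$ are disjoint and cover
$F$. Hence $\uP^{1/2}_0(F)$ is at least the outer $\mu$-measure of $F$, and
$\uP^{1/2}(X)\geq1$.

\emph{The measure of $X\times Y$.} Consider the probability measure
$$
  \Lambda=\mathbb E\bigl[(\delta_\xi\times\mu_{\alpha_\xi})\times
  (\delta_{\chi\xi}\times\mu_{\beta_{\chi\xi}})\bigr]
$$
on $X\times Y$. Call a cell $Q\times Q'$ of level $j\in J_k$ \emph{good} if $Q$ lies
over $\tau_k$ and $\abs{j-l_k}\leq12k$. If it is good and $Q'$ lies over $\zeta$,
then \eqref{eq:core} gives
$$
  \Lambda(Q\times Q')\geq2^{-n_k}w(\zeta)\cdot2^{-j/2+n_k}\cdot
  \frac{2^{-j/2}}{w(\zeta)}=2^{-j}.
$$
So the good cells of a disjoint family contribute at most $1$ to
$\sum2^{-\text{level}}$. On the other cells of level $j\in J_k$ we have
$\alpha_z(j)=b(j)\geq3k$. Their number is at most
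$$
  2^{n_k}2^{j/2-3k}\cdot2^k2^{j/2}\leq2^{j-k}.
$$
Together they contribute at most $\sum_k40k\,2^{-k}$, and there are finitely many
cells of level below $p_1$. Thus $\norm{X\times Y}_1<\infty$ and
$\uP^1(X\times Y)<\infty$.

\emph{Open subsets of $Y$.} A nonempty open set $U\subs Y$ contains a cell $U_0$ of
some level $j_0\in J_{k_0}$, lying over a word $\zeta_0$ of length $k_0$. Let
$k>k_0+n_k$ and $j\in J_k$. Let $\mathcal W_k$ be the set of words of length $k$
that extend $\zeta_0\tau_k$; it has at least two elements. Considering the event
$\chi=\zeta_0$, we get $w(\zeta)\geq\frac124^{-k_0}/\abs{\mathcal W_k}$ for
$\zeta\in\mathcal W_k$. By \eqref{eq:core}, $U_0$ contains at least
$2^{j/2-1-j_0}w(\zeta)$ cells of level $j$ over $\zeta$. So after removing any one
word from $\mathcal W_k$, at least $c\,2^{j/2}$ cells of level $j$ in $U_0$ lie over
the remaining words, where $c>0$ depends only on $U_0$.

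Given $R$ with $0\in\overline R$, take $r_i\in R$ tending to $0$, with levels
$j_i\in J_{k_i}$ and $k_i>k_0+n_{k_i}$. The lengths of the words $\zeta_0\tau_{k_i}$
tend to infinity. By compactness we may pass to a subsequence and find
$z^*\in\Omega$ such that $\zeta_0\tau_{k_{i'}}$ extends $z^*|k_i$ whenever $i'>i$.
For each $i$, take all cells of level $j_i$ in $U_0$ that lie over words of
$\mathcal W_{k_i}\setminus\{z^*|k_i\}$, as balls of radius $r_i$. The cells chosen at
later stages lie over extensions of $z^*|k_i$, so all the chosen cells are disjoint.
Each stage contributes at least $c$ to the sum of the square roots of the radii.
Hence $\lP^{1/2}_0(U)=\infty$.

\emph{The set $Y'$.} By \eqref{eq:core}, $X$ has at most $2^{j/2}$ cells of level
$j$. So the finite Borel measure $B\mapsto\uP^1(X\times B)$ on $Y$ vanishes on
points. By outer regularity it vanishes on a $G_\delta$ set $Y'$ that contains a
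countable dense subset of $Y$. For every nonempty open $U\subs Y$ the set $U\cap Y'$
is dense in $U$, so $\lP^{1/2}_0(U\cap Y')=\infty$. Lemma~\ref{lem:baire} gives
$\lP^{1/2}(Y')=\infty$.
\end{proof}

\section{Comments and questions}\label{sec:rem}

\subsection*{Infinite packing dimension}
If $\pdim X=\infty$, then $\aDim_mX=\infty$ for all $m$. Yet $\ddim X$ may be zero:
take $X=\prod_j\{1,\dots,q_j\}$, where $\frac1j\log_2(q_1\cdots q_j)$ has lower limit
$0$ and upper limit $\infty$. So the identity $\aDim_\infty X=\ddim X$ holds
precisely when $\pdim X<\infty$ or $\ddim X=\infty$.

\subsection*{Attainment}
Let $\pdim X<\infty$. By Theorem~\ref{thm:range} and Lemma~\ref{lem:basic}(ii), some
$Z\in\ZZ_m$ gives equality in \eqref{eq:Z} if and only if
$\sigma^u_m(X)=u-\ddim X$ for some $u\geq\pdim X$. This criterion
contains~\cite[Theorem 5.5]{Z}. Indeed, suppose $\sadim X\leq m\in\N$ and $v>m$. By
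\eqref{eq:assouad}, $X$ is a countable union of sets whose subsets $E$ satisfy
$W^v_m(E,k)\leq Mc_k(E)2^{-mk}$. By Lemma~\ref{lem:scale}, $m-a$ is then
$(m,m)$-feasible whenever $\ddim X<a\leq m$. Thus $\sigma^m_m(X)=m-\ddim X$.

\subsection*{Lower packing versus Hewitt--Stromberg measure}
Apply \eqref{eq:int}, which is~\cite[Theorem 3.5(i)]{Z}, to the rectangles of
Theorem~\ref{thm:rect}. With $s=1/6$ we obtain
$$
  \lnu^s(Y)\leq\dnu^s(Y)<\infty=\lP^s(Y),\qquad
  \lnu^s(Y')=\dnu^s(Y')=0,\quad\lP^s(Y')=\infty .
$$
So $\lnu^s\neq\lP^s$ and $\dnu^s\neq\dP^s$ on the line. This answers parts (i) and
(ii) of~\cite[Questions 6.2 and 6.6]{Z}, with a compact set for (i) and a $G_\delta$
set for (ii).

\subsection*{The best constant for measures}
Theorem~A finds the optimal first term in \eqref{eq:Z}. We have not found its
counterpart for measures.

\begin{question}
Given $Y$ and $s>0$, what is the infimum of $\uP^{s+t}(X\times Y)/\uP^t(X)$ over all
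$t>0$ and all $X$ with $0<\uP^t(X)<\infty$?
\end{question}

The infimum is at least $\dnu^s(Y)$ by \eqref{eq:int}, and
Theorem~\ref{thm:rect} shows that $\lP^s(Y)$ is not a lower bound for the product
in general. Our examples also leave open~\cite[Question 6.4(ii)]{Z}, which for power
gauges reads as follows.

\begin{question}
If $\lP^t(X)>0$ and $\lP^s(Y)>0$, must $\lP^{s+t}(X\times Y)$ be positive?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR}
A.~Banaji and A.~Rutar, \emph{Attainable forms of intermediate dimensions},
Ann. Fenn. Math. \textbf{47} (2022), 939--960.

\bibitem{BP}
C.~J. Bishop and Y.~Peres, \emph{Packing dimension and Cartesian products},
Trans. Amer. Math. Soc. \textbf{348} (1996), 4433--4445.

\bibitem{FH}
K.~J. Falconer and J.~D. Howroyd, \emph{Packing dimensions of projections and
dimension profiles}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997),
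269--286.

\bibitem{H}
J.~D. Howroyd, \emph{On Hausdorff and packing dimension of product spaces},
Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 715--727.

\bibitem{HT}
X.~Hu and S.~J. Taylor, \emph{Fractal properties of products and projections of
measures in $\R^d$}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994),
527--544.

\bibitem{L}
P.~Liu, \emph{The packing spectrum: interpolation between Hausdorff and packing
dimensions}, preprint (2026), arXiv:2610.10375.

\bibitem{T}
C.~Tricot, \emph{Two definitions of fractional dimension},
Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 57--74.

\bibitem{WWW}
C.~Wei, S.~Wen and Z.~Wen, \emph{Remarks on dimensions of Cartesian product sets},
Fractals \textbf{24} (2016), 1650031.

\bibitem{X}
Y.~Xiao, \emph{Packing dimension, Hausdorff dimension and Cartesian product sets},
Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 535--546.

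\bibitem{Z}
O.~Zindulka, \emph{Packing measures and dimensions on Cartesian products},
Publ. Mat. \textbf{57} (2013), 393--420. Statement numbers refer to
arXiv:1208.5522.

\end{thebibliography}

\end{document}
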